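\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Lagrangian geometry of vector and matrix optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\maketitle

\begin{abstract}
Khesin and Modin used Poisson reduction to show that the geodesics of their gauge-theoretic vector transport obey the Burgers equation with a passively advected gauge field. We give a short direct proof. One substitution turns the energy into that of noninteracting spinning particles, and one integration by parts then yields the equations together with their explicit solution. The same computation gives the geodesic equations for matrix densities, where the previously stated equations need a correction. We also prove that horizontal geodesics solve the vector transport problem for short times.
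\end{abstract}

\tableofcontents

\section{Introduction}

In Otto's picture of optimal transport \cite{Otto}, Wasserstein geodesics are projections of geodesics of the $L^2$-metric on the diffeomorphism group. The latter are easy to find, because the metric does not couple different particles: each one follows a geodesic of the underlying manifold \cite{EM}. Khesin and Modin \cite{KM} extended this picture to vector and matrix densities by adjoining gauge transformations to the diffeomorphisms. They derive the geodesic equations from a Poisson reduction formula, the coadjoint operator of the semidirect product, and a momentum map.

In this paper we observe that the particles remain uncoupled in the gauge setting. For a group element $(\varphi,A)$, it suffices to replace the gauge transformation $A$ by $B=A\circ\varphi$ \emph{before} varying the energy. None of the three tools above is then needed.

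\subsection*{Overview of the main results}

\paragraph*{Vector-valued transport}
Let $M$ be a closed Riemannian manifold and let $\bv_0$ be a normalized, nowhere vanishing $\mathbb R^k$-valued half-density on it. A path $(\varphi,A)$ in $\widetilde G=\Diff(M)\ltimes C^\infty(M,\SO(k))$ moves it to $\bv=A\,\varphi_*\bv_0$. If $(u,a)$ is the right-reduced velocity of the path, its squared speed in the Bures-type metric is $\int_M(|u|^2+\tr(aa^\top))|\bv|^2$. The main theorem of \cite{KM} (Theorem 1.1, or Theorem 3.11, there), combined with the existence theorem for it, is as follows.

\begin{theorem}[{\bf = Theorems \ref{thm:main} and \ref{thm:exist}}]\label{thm:intro}
The reduced geodesic equations on $\widetilde G$, in both the Lagrangian and the Hamiltonian formulation, are
\[
\dot u+\nabla_uu=0,\qquad \dot a+\nabla_ua=0,\qquad \dot\bv+L_u\bv=a\bv ,
\]
and the density $\varrho=|\bv|^2$ satisfies $\dot\varrho+L_u\varrho=0$. Smooth initial data $(u_0,a_0,\bv_0)$ determine a unique smooth solution
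\[
u=\dot\varphi\circ\varphi^{-1},\qquad a=a_0\circ\varphi^{-1},\qquad \bv=\varphi_*(e^{ta_0}\bv_0),
\qquad\text{where }\ \varphi_t(x)=\exp_x(tu_0(x)).
\]
It exists exactly as long as $\varphi_t$ remains a diffeomorphism.
\end{theorem}

The entire derivation of the equations consists of Section \ref{sec:lagr} and the proof of Theorem \ref{thm:main}. To complete the link with transport, we afterwards give a direct proof of the Riemannian submersion $\widetilde G\to\mathrm{VHProb}$ onto half-densities, and show that short horizontal geodesics realize the vector Wasserstein distance. These two results play no role in Theorem \ref{thm:intro}.

\paragraph*{Matrix-valued transport}
For matrix densities $\bS=S\otimes\varrho$ with $\tr S=1$, the gauge group is $\PGL(k)$ in the balanced case and $\GL(k)$ in the unbalanced case. Our computation covers both. Here is the balanced version.

\begin{theorem}[{\bf = Theorems \ref{thm:matrix}(2) and \ref{thm:matrix-exist}}]
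For the metric $\int_M(|u|^2+\tr(aa^\top))\varrho$, with $a$ normalized by $\tr(aS)=0$, the reduced geodesic equations are
\begin{align*}
&\dot u+\nabla_uu=0, && \dot a+\nabla_ua=[a,a^\top]+\lambda S,\\
&\dot\varrho+L_u\varrho=0, && \dot S+\nabla_uS=aS+Sa^\top,
\end{align*}
where the function $\lambda$ is the multiplier for $\tr(aS)=0$. For smooth admissible initial data they have a unique smooth solution for a short time.
\end{theorem}

This differs from \cite[Theorem 1.2]{KM}, which has a multiple of the identity matrix in place of $[a,a^\top]+\lambda S$. That statement cannot be proved as it stands for the metric above: its equations have solutions of nonconstant speed (Example \ref{ex:counter}). They are the geodesic equations of a different, indefinite metric (Remark \ref{rem:Killing}). The existence statement \cite[Theorem 1.3]{KM} is unaffected, and we prove it for both versions of the equations.

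\medskip
{\bf Notations.} The manifold $M$ is compact, connected, oriented and without boundary. All objects are smooth, jointly in space, time and variation parameters. For matrices, $\langle a,b\rangle=\tr(ab^\top)$ and $|a|^2=\langle a,a\rangle$. We write $L_u$ for the Lie derivative, $D=\partial_t+\nabla_u$ for the material derivative, and $\nabla_t$ for the covariant derivative along a curve in $M$.

\medskip
{\bf Other approaches.} The proof in \cite{KM} combines Proposition A.2, Lemma 3.9 and Lemma 3.10 of that paper. The coadjoint operator and the momentum map each produce a force proportional to $d|a|^2$, and the two forces cancel. In the variables $(\varphi,B)$ they never arise. The vector equations can also be viewed as the case of the Euler--Yang--Mills equations with no pressure and no field. Gay-Balmaz and Ratiu \cite{GR} derive the latter, again by reduction.

The ingredients of our proof are known, and our contribution is to apply them to the metrics of \cite{KM}. That $L^2$-geodesics in a space of maps are pointwise geodesics goes back to Ebin and Marsden \cite{EM}; see Bruveris \cite{Br} for the variational argument and a full treatment. The variables $(\varphi,B)$ are the usual ones for automorphisms of a trivial principal bundle \cite{GR,GTV}. They also appear in \cite[Theorem 3.16]{KM}, where they serve to integrate the equations once these have been derived. The closest precedent is the work of Gallou\"et and Vialard \cite{GV}, who treat the gauge group $\mathbb R_+$ through an $L^2$-metric on maps into a cone. Bauer, Michor and Vialard \cite{BMV} extend that construction to the transport of Riemannian metrics.

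For short-time optimality we regard a vector density as a measure on a graph, as in the $TL^p$ distances \cite{GS,Th}, and use the standard Hopf--Lax duality argument, cf.\ \cite{Mc,Vi}.

\medskip
{\bf Organization of the paper.} Section \ref{sec:lagr} introduces the substitution. Section \ref{sec:vector} treats vector half-densities, and Section \ref{sec:matrix} treats matrix densities. Section \ref{sec:further} contains closing remarks.

\section{Semidirect products in Lagrangian variables}\label{sec:lagr}

\subsection{Paths and their variations}

Let $K$ be $\SO(k)$ or $\GL(k)$, with Lie algebra $\mathfrak k$. We work in the identity component of $\Diff(M)\ltimes C^\infty(M,K)$, with the product $(\varphi_1,A_1)(\varphi_2,A_2)=(\varphi_1\circ\varphi_2,\,A_1(A_2\circ\varphi_1^{-1}))$. The right-reduced velocity of a path $(\varphi,A)$ is
\[
u=\dot\varphi\circ\varphi^{-1},\qquad a=(\dot A+\nabla_uA)A^{-1}.
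\]
Put $B=A\circ\varphi$ and $b=\dot BB^{-1}$. The chain rule gives
\begin{equation}\label{eq:chain}
\dot\varphi=u\circ\varphi,\qquad b=a\circ\varphi,\qquad \nabla_t\dot\varphi=(Du)\circ\varphi,\qquad \dot b=(Da)\circ\varphi .
\end{equation}

We describe a variation of the path by $X=\delta\varphi$ and $\xi=(\delta B)B^{-1}$. Every vector field $X$ along $\varphi$ and every $\mathfrak k$-valued function $\xi$ can occur. Indeed, one can take $(\exp_\varphi(\epsilon X),e^{\epsilon\xi}B)$ for small $\epsilon$, since diffeomorphisms form a $C^1$-open set of maps. The connection is torsion-free, and $\delta b=(\dot\xi B+\xi\dot B)B^{-1}-b\xi=\dot\xi+[\xi,b]$. Hence
\begin{equation}\label{eq:var}
\tfrac12\,\delta\big(|\dot\varphi|^2+|b|^2\big)
=\langle\dot\varphi,\nabla_tX\rangle+\langle b,\dot\xi\rangle+\langle[b,b^\top],\xi\rangle ,
\end{equation}
where we used cyclicity of the trace to write $\langle b,[\xi,b]\rangle=\langle[b,b^\top],\xi\rangle$.

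\subsection{Lagrangian and Hamiltonian formulations}

A path $g$ is a \emph{geodesic} if, on each compact time interval, it is a critical point of the energy $E(g)=\frac12\int\|\dot g\|^2dt$ with fixed endpoints. Each of our Riemannian metrics is the integral of a pointwise positive-definite form in $(u,a)$. It therefore gives a bijection $\dot g\mapsto\dot g^\flat$ onto the smooth cotangent space. Hamilton's equations for $H=\frac12\|p\|^2$ are the stationarity conditions for
\begin{equation}\label{eq:ham}
\int\big(\langle p,\dot g\rangle-H\big)\,dt=E(g)-\frac12\int\|p-\dot g^\flat\|^2\,dt .
\end{equation}
Varying $p$ gives $p=\dot g^\flat$, and then varying $g$ gives $\delta E=0$. So the two formulations lead to the same equations.

\section{Transport of vector half-densities}\label{sec:vector}

\subsection{The action and the metric}

Let $\mathrm{VHProb}$ be the space of half-densities $\bv=v\otimes\sqrt\varrho$, where $v\colon M\to S^{k-1}$ and $\varrho=|\bv|^2$ is a positive density of mass one. Fix $\bv_0=v_0\otimes\sqrt{\varrho_0}$. The action of $\widetilde G$ on $\bv_0$ defines the projection
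\[
\pi(\varphi,A)=\bv=A\,\varphi_*\bv_0=\varphi_*(B\bv_0).
\]
Since $B$ is orthogonal, $\varrho=\varphi_*\varrho_0$.

\begin{definition}[\cite{KM}]
The \emph{Bures-type metric} on $\widetilde G$ is
\begin{equation}\label{eq:metric}
\|(\dot\varphi,\dot A)\|^2=\int_M\big(|u|^2+|a|^2\big)\varrho .
\end{equation}
The reduced momentum is $(u^\flat\otimes\varrho,\,a\otimes\varrho)$, and the Hamiltonian is $H=\frac12\int_M(|u|^2+|a|^2)\varrho$.
\end{definition}

\subsection{The geodesic equations}

\begin{theorem}[{\cite[Theorem 3.11]{KM}}]\label{thm:main}
The geodesic equations of the metric \eqref{eq:metric}, or equivalently Hamilton's equations for $H$, have the reduced form
\begin{equation}\label{eq:geo}
\dot u+\nabla_uu=0,\qquad \dot a+\nabla_ua=0,\qquad \dot\bv+L_u\bv=a\bv .
\end{equation}
Moreover, $\dot\varrho+L_u\varrho=0$.
\end{theorem}

\begin{proof}
Pull the integrand of \eqref{eq:metric} back by $\varphi$. The energy becomes
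\[
E=\frac12\int\!\!\int_M\big(|\dot\varphi|^2+|b|^2\big)\varrho_0\,dt ,
\]
with a density $\varrho_0$ that does not depend on the path. As $b$ is skew-symmetric, $[b,b^\top]=0$. Integrating \eqref{eq:var} by parts in $t$ gives
\[
\delta E=-\int\!\!\int_M\big(\langle\nabla_t\dot\varphi,X\rangle+\langle\dot b,\xi\rangle\big)\varrho_0\,dt .
\]
Here $X$ and the skew-symmetric $\xi$ are arbitrary, apart from vanishing at the endpoints. Thus the path is a geodesic if and only if $\nabla_t\dot\varphi=0$ and $\dot b=0$. By \eqref{eq:chain} these are the first two equations, and by \eqref{eq:ham} they are also the Hamiltonian ones. The equations for $\bv$ and $\varrho$ hold along every path: they are the time derivatives of $\varphi^*\bv=B\bv_0$ and $\varphi^*\varrho=\varrho_0$.
\end{proof}

In mechanical terms, each particle moves freely in $M$ and carries a frame $B$ that spins with constant angular velocity.

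\subsection{Explicit solutions}

\begin{theorem}[{cf.\ \cite[Theorem 3.16]{KM}}]\label{thm:exist}
Given smooth $u_0$, $a_0$ and $\bv_0$, let $\varphi_t(x)=\exp_x(tu_0(x))$, and let $[0,T)$ be the maximal interval on which $\varphi_t$ is a diffeomorphism. Then $T>0$, and
\[
u=\dot\varphi\circ\varphi^{-1},\qquad a=a_0\circ\varphi^{-1},\qquad \bv=\varphi_*(e^{ta_0}\bv_0),\qquad 0\le t<T,
\]
is the unique maximal smooth solution of \eqref{eq:geo} with these initial data.
\end{theorem}

\begin{proof}
We have $T>0$ because diffeomorphisms are $C^1$-open. Any smooth time-dependent field $u$ on the compact manifold $M$ has a flow $\varphi$ of diffeomorphisms. In terms of this flow, \eqref{eq:geo} is equivalent to
\[
\nabla_t\dot\varphi=0,\qquad \partial_t(a\circ\varphi)=0,\qquad \partial_t(\varphi^*\bv)=(a\circ\varphi)\,\varphi^*\bv .
\]
For each $x$, the stated formulas give the only solution of these ordinary differential equations.
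\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\subsection{Riemannian submersion and optimality}

A tangent vector at $\bv\in\mathrm{VHProb}$ is a pair $(\dot\varrho,\dot v)$ with $\int_M\dot\varrho=0$ and $\dot v\perp v$. Differentiating $\varphi^*\varrho=\varrho_0$ and $v\circ\varphi=Bv_0$ shows that $d\pi$ sends $(u,a)$ to
\begin{equation}\label{eq:dpi}
\dot\varrho=-L_u\varrho,\qquad \dot v=av-dv(u).
\end{equation}
Let $dv^*\colon\mathbb R^k\to T_xM$ be the pointwise adjoint of $dv$. For $w\perp v$ put $w\wedge v=wv^\top-vw^\top$. Then, for every skew-symmetric $a$,
\begin{equation}\label{eq:wedge}
(w\wedge v)v=w,\qquad \langle w\wedge v,a\rangle=2\langle w,av\rangle,\qquad |w\wedge v|^2=2|w|^2,\qquad 2|av|^2\le|a|^2 .
\end{equation}
The inequality is Cauchy--Schwarz applied to the second identity with $w=av$.

\begin{theorem}[{cf.\ \cite[Proposition 3.7 and Theorem 3.8]{KM}}]\label{thm:sub}
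The projection $\pi$ is a Riemannian submersion onto the orbit of $\bv_0$. The horizontal vectors over $\bv$ are
\begin{equation}\label{eq:hor}
u=\nabla f-2\,dv^*w,\qquad a=w\wedge v,
\end{equation}
where $f\colon M\to\mathbb R$ and $w\colon M\to\mathbb R^k$, $w\perp v$. Their squared length is $\int_M(|u|^2+2|w|^2)\varrho$.
\end{theorem}

The potential used in \cite{KM} is $\theta=fv+w$. The term $|\theta|^2$ in the metric of \cite[Theorem 3.8]{KM} should be read as $|\theta\wedge v|^2=2|w|^2$.

\begin{proof}
Let $(u',a')$ project to $(\dot\varrho',\dot v')$. By \eqref{eq:dpi} and \eqref{eq:wedge}, its inner product with \eqref{eq:hor} is
\[
\int_M\big(df(u')+2\langle w,a'v-dv(u')\rangle\big)\varrho=\int_Mf\dot\varrho'+2\int_M\langle w,\dot v'\rangle\varrho .
\]
So the vectors \eqref{eq:hor} are orthogonal to $\ker d\pi$.

Next, \eqref{eq:hor} projects to a given $(\dot\varrho,\dot v)$ exactly when
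\[
w=\dot v+dv(u),\qquad u=Q^{-1}(\nabla f-2\,dv^*\dot v),\qquad L_u\varrho=-\dot\varrho,
\]
where $Q=I+2\,dv^*dv$ is symmetric and positive definite. On a closed connected manifold, the divergence-form elliptic operator $f\mapsto L_{Q^{-1}\nabla f}\varrho$ maps $C^\infty(M)$ onto the smooth top forms of integral zero. Hence a solution $f$ exists. The vectors \eqref{eq:hor} therefore form an orthogonal complement to $\ker d\pi$, and $d\pi$ maps it bijectively onto $T_\bv\mathrm{VHProb}$. Both \eqref{eq:metric} and \eqref{eq:dpi} involve the group element only through $\bv$, so the metric descends.
\end{proof}

The vector Wasserstein distance of \cite{KM} is defined by $\mathit{WV}^2(\bv_0,\bv_1)=\inf\int_0^1\!\int_M(|u|^2+|a|^2)\varrho\,dt$, the infimum being over solutions of $\dot\bv+L_u\bv=a\bv$ that join $\bv_0$ to $\bv_1$. Each $(u,a)$ integrates to a path in $\widetilde G$. Thus, for any $\tau>0$, this is the infimum of $2\tau E$ over paths on $[0,\tau]$ from the identity to $\pi^{-1}(\bv_1)$.

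\begin{proposition}\label{prop:opt}
If $(u_0,a_0)$ is horizontal, then the solution of \eqref{eq:geo} is an optimal transport for short times: for all sufficiently small $\tau>0$,
\[
\mathit{WV}^2(\bv_0,\bv_\tau)=\tau^2\int_M\big(|u_0|^2+|a_0|^2\big)\varrho_0 .
\]
\end{proposition}

\begin{proof}
Write $(u_0,a_0)$ as in \eqref{eq:hor}. On $P=M\times S^{k-1}$, with the metric $|dx|^2+2|dy|^2$, set
\[
F(x,y)=f(x)+2\langle w(x),y\rangle,\qquad \Psi_t(z)=\exp_z(t\nabla F(z)).
\]
Take $\tau$ so small that $\tau<T$ and $\Psi_\tau$ is a diffeomorphism, and define
\[
F_\tau(z)=\min\Big\{F(\gamma(0))+\frac12\int_0^\tau|\dot\gamma|^2dt\ \Big|\ \gamma\colon[0,\tau]\to P,\ \gamma(\tau)=z\Big\}.
\]
A minimizer exists since $P$ is compact. By the first variation formula, it is a geodesic with $\dot\gamma(0)=\nabla F(\gamma(0))$. Exactly one such geodesic ends at each point, so every curve $t\mapsto\Psi_t(z)$ is a minimizer.

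For any path from the identity to $\pi^{-1}(\bv_\tau)$, put $z_t=(\varphi_t,B_tv_0)\colon M\to P$. By \eqref{eq:wedge} we have $|\dot z|^2\le|\dot\varphi|^2+|b|^2$, and so
\[
E\ \ge\ \int_M\big(F_\tau(z_\tau)-F(z_0)\big)\varrho_0
=\int_MF_\tau(x,v_\tau(x))\,\varrho_\tau-\int_MF(x,v_0(x))\,\varrho_0 .
\]
The right-hand side is the same for all such paths.

It remains to see that our geodesic gives equality. Differentiating $\langle w,v_0\rangle=0$ shows that $\nabla F(x,v_0(x))=(u_0(x),w(x))$. Also, $e^{ta_0}v_0$ is the great circle with initial velocity $w$. Hence $z_t=\Psi_t\circ z_0$ and $|\dot z|^2=|u_0|^2+|a_0|^2=|\dot\varphi|^2+|b|^2$, as required.
\end{proof}

\section{Transport of matrix densities}\label{sec:matrix}

\subsection{Unbalanced and balanced geodesics}

A matrix density is $\bS=S\otimes\varrho$, where $\varrho$ is a positive density and $S$ takes values in the symmetric positive-definite matrices of trace one. Fix $\bS_0=S_0\otimes\varrho_0$.

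In the \emph{unbalanced} setting of \cite{KM}, the gauge group is $\GL(k)$, the action is
\[
\bS=A(\varphi_*\bS_0)A^\top=\varphi_*(B\bS_0B^\top),
\]
and the metric is \eqref{eq:metric} with $\varrho=\tr\bS$. Put
\[
m=\tr(BS_0B^\top),\qquad \Sigma=BS_0B^\top/m ,
\]
so that $\varphi^*\varrho=m\varrho_0$ and $S\circ\varphi=\Sigma$. Then
\begin{equation}\label{eq:m}
\dot m=2m\langle\Sigma,b\rangle,\qquad \delta m=2m\langle\Sigma,\xi\rangle ,
\end{equation}
and along every path
\begin{equation}\label{eq:kin}
DS=aS+Sa^\top-2\tr(aS)S,\qquad \dot\varrho+L_u\varrho=2\tr(aS)\varrho .
\end{equation}

In the \emph{balanced} setting the gauge group is $\PGL(k)$, and the action is rescaled pointwise so that $\varrho=\varphi_*\varrho_0$. The metric is \eqref{eq:metric}, with $a$ chosen in its class modulo scalar matrices so that $\tr(aS)=0$. This is the integrand of the matrix Wasserstein distance in \cite[Section 1]{KM}. We represent each class in $\PGL(k)$ by a matrix $B$ with $m=1$. It is unique up to a sign, which does not affect $b$, $\xi$ or $\Sigma$. By \eqref{eq:m}, this choice gives $\tr(aS)=0$ automatically. The balanced problem is thus the unbalanced one under the pointwise constraint $m=1$.

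\begin{theorem}\label{thm:matrix}
The reduced geodesic equations consist of \eqref{eq:kin} and the following equations.

(1) In the unbalanced case,
\[
Du=-2\tr(aS)u,\qquad Da=[a,a^\top]+\big(|u|^2+|a|^2\big)S-2\tr(aS)a .
\]

(2) In the balanced case, where $\tr(aS)=0$,
\[
Du=0,\qquad Da=[a,a^\top]+\lambda S,\qquad \lambda=-\frac{\tr\big(a(a+a^\top)S\big)}{|S|^2}.
\]
\end{theorem}

\begin{proof}
Let $\kappa=|\dot\varphi|^2+|b|^2$ and $\sigma=\langle\Sigma,b\rangle$. The energy is $E=\frac12\int\!\int_M m\kappa\,\varrho_0\,dt$. By \eqref{eq:var}, \eqref{eq:m} and an integration by parts in $t$,
\[
\delta E=-\int\!\!\int_M\Big(\langle\nabla_t\dot\varphi+2\sigma\dot\varphi,X\rangle
+\big\langle\dot b+2\sigma b-[b,b^\top]-\kappa\Sigma,\ \xi\big\rangle\Big)m\varrho_0\,dt .
\]
Together with \eqref{eq:chain}, this proves (1).

In the balanced case $\sigma=0$, and $\delta m=0$ forces $\xi\perp\Sigma$. Every such $\xi$ occurs, since rescaling $e^{\epsilon\xi}B$ to $m=1$ changes it by $O(\epsilon^2)$. So $\delta E=0$ means that $\nabla_t\dot\varphi=0$ and that $\dot b-[b,b^\top]$ is pointwise a multiple of $\Sigma$. The multiplier is found from
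\begin{equation}\label{eq:constraint}
0=D\tr(aS)=\langle Da,S\rangle+\tr\big((a^2+a^\top a)S\big),
\end{equation}
which gives the stated value of $\lambda$.
\end{proof}

\subsection{Comparison with the earlier equations}

Theorems 5.9 and 5.13 of \cite{KM} supplement \eqref{eq:kin} with, respectively,
\begin{align}
&Du=2\tr(aS)u, && Da=\big(|u|^2+|a|^2\big)S+2\tr(aS)a,\label{eq:KMu}\\
&Du=0, && Da=\lambda I,\qquad \tr(aS)=0.\label{eq:KMb}
\end{align}
Both systems lack $[a,a^\top]$, which is the Euler--Arnold term \cite{Ar} of the right-invariant Frobenius metric on $\GL(k)$. They also differ from Theorem \ref{thm:matrix} in the sign of the terms with $\tr(aS)$ and in the direction of the constraint force. Since geodesics have constant speed, the discrepancy can be tested independently of our derivation.

\begin{example}\label{ex:counter}
Let $k=2$, $J=\operatorname{diag}(1,-1)$ and $h=\tanh 2t$. Take $\varrho_0$ of mass one and set
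\[
u=0,\qquad \varrho=\varrho_0,\qquad a=J-hI,\qquad S=\tfrac12(I+hJ).
\]
Then $aS=\frac12(1-h^2)J$ is traceless, $\dot S=(1-h^2)J=aS+Sa^\top$, and $\dot a=-\dot hI$. So \eqref{eq:kin} and \eqref{eq:KMb} hold. The squared speed is $2+2h^2$, which is not constant.

In the unbalanced case take $k=1$, $u=0$, and $a\ne0$ independent of $x$. Then \eqref{eq:kin} and \eqref{eq:KMu} read $\dot\varrho=2a\varrho$ and $\dot a=3a^2$. Hence $\partial_t(a^2\varrho)=8a^3\varrho$, and again the speed is not constant.
\end{example}

\begin{remark}\label{rem:Killing}
The system \eqref{eq:KMb} does describe geodesics if $|a|^2$ in the metric is replaced by $\beta(a,a)=\tr(a^2)-\frac1k(\tr a)^2$. This multiple of the Killing form is nondegenerate on $\mathfrak{pgl}(k)$ and satisfies $\beta(b,[\xi,b])=0$. These are the only properties of the inner product used in the proof of Theorem \ref{thm:main}. That proof therefore gives $Du=0$, and $Da=0$ modulo scalar matrices. For $k\ge2$, however, $\beta$ is indefinite.
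\end{remark}

\subsection{Local existence}

\begin{theorem}[{cf.\ \cite[Theorem 5.10]{KM}}]\label{thm:matrix-exist}
Consider \eqref{eq:kin} together with either system of Theorem \ref{thm:matrix}, or with \eqref{eq:KMu}, or with \eqref{eq:KMb}. Let $u_0,a_0,S_0,\varrho_0$ be smooth, with $S_0$ positive definite of trace one, and with $\tr(a_0S_0)=0$ in the balanced cases. Then there is a unique smooth solution on some interval $[0,T)$, $T>0$.
\end{theorem}

\begin{proof}
We use characteristics, as in \cite{KM}. In the balanced cases we take $DS=aS+Sa^\top$ and solve \eqref{eq:constraint} for $\lambda$, whose coefficient $|S|^2$ or $\tr S$ is positive. This value of $\lambda$ is necessary and sufficient for preserving $\tr(aS)=0$. In all cases $D\tr S=2\tr(aS)(1-\tr S)$, so $\tr S=1$ is preserved as well.

Along the flow $\varphi$ of $u$, the equations for $u$, $a$ and $S$ become a smooth autonomous ordinary differential equation for $(\dot\varphi,\,a\circ\varphi,\,S\circ\varphi)$ on $TM\times\mathfrak{gl}(k)\times\mathrm{Sym}_+(k)$. Its initial values, parametrized by $x\in M$, form a compact set. The solutions therefore exist on a common time interval, are unique, and are smooth in $(t,x)$. For small $t$ the map $\varphi_t$ is a diffeomorphism, and composition with its inverse recovers $u$, $a$ and $S$. Finally, the equation for $\varrho$ is equivalent to $\varphi^*\varrho=\exp\big(2\int_0^t\tr(aS)\circ\varphi\,ds\big)\varrho_0$.
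\end{proof}

\section{Further remarks}\label{sec:further}

\begin{enumerate}
\item The proofs of Theorems \ref{thm:main} and \ref{thm:exist} apply without change when $\SO(k)$ is replaced by a closed subgroup. In particular, they cover unitary gauge groups acting on complex half-densities.

\item The proof of Proposition \ref{prop:opt} shows that horizontal geodesics are generated by gradient fields, as in scalar transport, once the potential is placed on $M\times S^{k-1}$. It does not solve the two-point problem for arbitrary $\bv_0$ and $\bv_1$, since an optimal interpolation between two measures carried by graphs over $M$ need not be carried by graphs.
\end{enumerate}

\end{document}
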